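\documentclass[10pt,a4paper]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb,parskip,float,tikz,hyperref}
\numberwithin{equation}{section}
\numberwithin{figure}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{property}{Property}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title{Maximum average distance for a given induced linear forest number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bouchard and Hertz recently proved that the average distance $\mu(G)$ of a connected graph $G$ is at most $L(G)/2$, where $L(G)$ is the largest order of an induced linear forest. We determine the exact maximum of $\mu(G)$ for every order and every value of $L(G)$, and we find all extremal graphs. For $L(G)\ge4$ they are, apart from a few small cases, dumbbells with a prescribed number of pendant vertices spaced along the handle. The same result holds when only linear forests with at most four components are counted. In particular, every connected graph has an induced union of at most four chains with at least $2\mu(G)$ vertices. This is false for three chains.
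\end{abstract}

\section{Introduction}

Let $G$ be a connected graph with vertex set $V_G$ and order $n$. Its \emph{Wiener index} and its \emph{average distance} are
\[
W(G)=\sum_{\{u,v\}\subseteq V_G}d_G(u,v)\qquad\text{and}\qquad \mu(G)=W(G)\Big/\binom n2,
\]
with $\mu(G)=0$ if $n=1$. A \emph{chain} is a path, and a \emph{linear forest} is a disjoint union of chains. We write $L(G)$ for the largest order of an induced linear forest of $G$.

Chung \cite{Chung} showed that $\mu(G)$ never exceeds the independence number. Dankelmann \cite{Dankelmann} then found the exact maximum of $\mu(G)$, and the extremal graphs, for given order and independence number. Hansen, Hertz, Kilani, Marcotte and Schindl \cite{Hansen} proved that $2\mu(G)$ is at most the largest order of an induced forest, which settled a conjecture of Fajtlowicz on induced bipartite subgraphs. They also solved the corresponding exact extremal problems, and they conjectured that
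\begin{equation}\label{eq:BH}
\mu(G)\le\tfrac12L(G).
\end{equation}
DeLaVi\~na and Waller \cite{DW} obtained $\mu(G)<\frac12(L(G)+1)$, and Bouchard and Hertz \cite{BH} recently proved \eqref{eq:BH}. To our knowledge, the exact extremal problem for linear forests has remained open. We solve it, and we do so under a weaker hypothesis. Let $L_r(G)$ be the largest order of an induced linear forest of $G$ with at most $r$ components, so that
\[
\diam(G)+1\le L_1(G)\le L_2(G)\le\dots\le L(G).
\]
Our upper bound depends only on $n$ and $L_4(G)$.

Fix $\ell\ge4$, and put $t=\ell-2$ and $q^*=\lfloor(\ell-4)/3\rfloor$. Take a chain $p_1\dots p_t$ and two nonempty cliques $A$ and $B$. Join $p_1$ to all of $A$ and $p_t$ to all of $B$. Then attach $q\ge0$ pendant vertices, called \emph{spikes}, at $p_{s_1},\dots,p_{s_q}$, where the \emph{positions} $s_1<\dots<s_q$ lie in $[3,t-2]$ and differ pairwise by at least $3$. We call the result a \emph{spiked dumbbell}. Necessarily $q\le q^*$. For $0\le q\le\min\{q^*,n-\ell\}$, let $H(n,\ell,q)$ be the spiked dumbbell of order $n$ with $|A|-|B|\in\{0,1\}$ and with spikes at the positions
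\[
3,\,6,\,\dots,\,3\lfloor q/2\rfloor\qquad\text{and}\qquad t-2,\ t-5,\ \dots,\ t+1-3\lceil q/2\rceil .
\]

\begin{figure}[H]
\centering
\begin{tikzpicture}[v/.style={circle,fill,inner sep=1.5pt}]
\draw (1,0)--(5,0); \draw (3,0)--(3,0.8); \node[v] at (3,0.8) {};
\foreach \i in {1,...,5} {\node[v,label=below:$p_{\i}$] at (\i,0) {};}
\draw (-0.3,0) circle (0.55); \node at (-0.3,0) {$K_5$};
\draw (6.3,0) circle (0.55); \node at (6.3,0) {$K_5$};
\draw (1,0)--(-0.07,0.5) (1,0)--(-0.07,-0.5) (5,0)--(6.07,0.5) (5,0)--(6.07,-0.5);
\end{tikzpicture}
\caption{The graph $H(16,7,1)$, with Wiener index $391$. The dumbbell $H(16,7,0)$ has Wiener index $390$.}
\end{figure}

For $n\ge\ell-1$, let $\pi\in\{0,1\}$ be the parity of $n-\ell$. For $1\le j\le q^*$, let $j'$ be the largest odd integer not exceeding $j$. Define
\begin{align*}
f(n,\ell)&=\frac{\ell\,n(n-1)}4-\frac12\binom\ell3-\frac{\ell-2}2\Big\lceil\frac{n-\ell}2\Big\rceil,\\
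\theta_j&=2\ell-3+j'(3\ell-10-3j')+(-1)^j\pi\,(3j'+2),\\
M_0(n,\ell)&=f(n,\ell)+\frac12\sum_{j=1}^{q^*}\max\{0,\,n-\theta_j\}.
\end{align*}
Finally, let $M(n,\ell)=M_0(n,\ell)+\eps(n,\ell)$, where
\[
\eps(\ell+1,\ell)=1,\qquad \eps(\ell+2,\ell)=\min\{2,\ell-4\},\qquad \eps(\ell+3,\ell)=\min\{1,\ell-4\},
\]
and $\eps(n,\ell)=0$ for all other $n$.

\begin{theorem}\label{thm:main}
Let $n\ge\ell\ge4$. Every connected graph $G$ of order $n$ with $L_4(G)\le\ell$ satisfies
\[
W(G)\le M(n,\ell).
\]
Equality holds if and only if one of the following occurs:
\begin{itemize}
\item[(i)] $\eps(n,\ell)=0$ and $G\cong H(n,\ell,q)$, where $\theta_j\le n$ for all $j\le q$ and $\theta_j\ge n$ for all $j>q$;
\item[(ii)] $\eps(n,\ell)>0$, and $G$ arises from $H(n,\ell,0)$ by choosing $\eps(n,\ell)$ of the cliques $A,B$, each with exactly two vertices, and deleting the edge inside each chosen clique.
\end{itemize}
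All these graphs satisfy $L_4(G)=L(G)=\ell$.
\end{theorem}

Thus $M(n,\ell)$ is also the maximum Wiener index of a connected graph of order $n$ with $L(G)=\ell$, and the extremal graphs are the same. The easy range $\ell\le3$ is covered by Property~\ref{pro:small}. Eliminating $n$ gives the following strengthenings of the bounds in \cite{BH} and \cite{DW}.

\begin{theorem}\label{thm:mu}
Every connected graph $G$ satisfies
\[
\mu(G)\le\tfrac12L_4(G)\qquad\text{and}\qquad\mu(G)<\tfrac12\big(L_3(G)+1\big).
\]
The first inequality is an equality only for $K_{1,3}$ and for complete graphs of order at least $2$. For each value $L_3(G)\ge6$, the two sides of the second inequality can be arbitrarily close. Hence $L_4$ cannot be replaced by $L_3$ in the first.
\end{theorem}

The proofs do not use \eqref{eq:BH}, but they build on ideas from earlier work. From \cite{BH} we take the induction that deletes one or both ends of a long chain, and the observation that vertices with a single neighbor on such a chain are spaced at least three apart. Growing a linear forest one chain at a time comes from \cite{DW,BH}. We add weighted averages of up to four distance functions, in the spirit of rendezvous numbers \cite{Gross}, and a random rounding that turns a graph into a spiked dumbbell.

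Section~\ref{sec:2} fixes notation, and Section~\ref{sec:3} optimizes over spiked dumbbells. Section~\ref{sec:4} studies how a graph is attached to a longest induced chain. Sections~\ref{sec:5} and~\ref{sec:6} treat the cases $L_1(G)<\ell$ and $L_1(G)=\ell$. Section~\ref{sec:7} assembles the proofs.

\section{Notations and properties}\label{sec:2}

We write $d(u,v)$ for $d_G(u,v)$, $d(z,S)$ for the distance from a vertex $z$ to a set $S$, and $w(z)=\sum_{y\in V_G}d(z,y)$. A vertex $z$ is \emph{removable} if $G-z$ is connected. The first property is classical \cite{EJS}.

\begin{property}\label{pro:chain}
A connected graph of order $n$ has Wiener index at most $\binom{n+1}3$, with equality only for the chain.
\end{property}

Deleting vertices does not decrease distances and does not increase any $L_r$. This gives the next property.

\begin{property}\label{pro:del}
If $z$ is removable, then $W(G)\le W(G-z)+w(z)$. If $G-u-v$ is connected, then $W(G)\le W(G-u-v)+w(u)+w(v)-d(u,v)$.
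\end{property}

The definition of $f$ gives $f(\ell-1,\ell)=\binom\ell3$ and $f(\ell,\ell)=\binom{\ell+1}3$. For $n>\ell$, it gives
\begin{equation}\label{eq:finc}
f(n,\ell)-f(n-1,\ell)\ge\tfrac12\ell(n-2)+1,\qquad f(n,\ell)-f(n-2,\ell)=\ell(n-2)+1 .
\end{equation}
Accordingly, we call a connected graph of order $n\ge2$ \emph{$\ell$-reducible} if it satisfies one of the following conditions:
\begin{itemize}
\item[(R1)] some removable vertex $z$ has $2w(z)\le\ell(n-2)+2$;
\item[(R2)] there are two vertices $u,v$ such that $G-u-v$ is connected and $w(u)+w(v)-d(u,v)\le\ell(n-2)$.
\end{itemize}
Both conditions persist when $\ell$ increases. Complete graphs satisfy (R1) with $\ell=2$.

A \emph{potential} is a function $\Phi(z)=\sum_i\lambda_i\,d(u_i,z)$, where the $u_i$ are removable, $\lambda_i\ge0$ and $\sum_i\lambda_i=2$. A convex combination of potentials is a potential, and $\Phi(z)\le\Phi(y)+2d(y,z)$ for all $y,z$. Given $\ell$, the \emph{slack} of $z$ is $\ell-\Phi(z)$.

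\begin{property}\label{pro:pot}
If, for some potential, the slacks of all vertices sum to at least $2\ell-2$, then (R1) holds.
\end{property}
\begin{proof}
We have $2\min_iw(u_i)\le\sum_i\lambda_iw(u_i)=\sum_z\Phi(z)\le\ell n-2\ell+2$.
\end{proof}

A connected graph with $L_4(G)\le2$ is complete. The structure for $L(G)\le3$ was noted in \cite{BH}.

\begin{property}\label{pro:small}
Let $G$ be connected, of order $n\ge4$. Then $L_4(G)\le3$ if and only if $L(G)\le3$, and this holds if and only if every component of the complement $\overline G$ is a triangle or a star (possibly $K_1$ or $K_2$). In that case
\[
W(G)\le\binom n2+n\ \text{ if }3\mid n,\qquad W(G)\le\binom n2+n-1\ \text{ otherwise.}
\]
Equality holds exactly when the number of stars is $0$ in the first case and $1$ in the second.
\end{property}
\begin{proof}
The chain on four vertices is self-complementary. Hence four vertices induce a linear forest in $G$ if and only if they span a chain, not necessarily induced, in $\overline G$. The connected graphs without such a chain are the triangles and the stars. In that case $\diam(G)\le2$, so $W(G)=\binom n2+n-s$, where $s$ is the number of stars. If $s=0$, then $3\mid n$. The bounds are attained when $\overline G$ consists of $\lfloor n/3\rfloor$ triangles and at most one star.
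\end{proof}

\section{Spiked Dumbbells}\label{sec:3}

In this section $n\ge\ell\ge4$, and $H_q$ stands for $H(n,\ell,q)$.

\begin{lemma}\label{lem:L}
Every spiked dumbbell, and every graph in Theorem~\ref{thm:main}(ii), satisfies $L_1=L=\ell$.
\end{lemma}
\begin{proof}
One vertex of $A$, one vertex of $B$ and $p_1,\dots,p_t$ induce a chain $P$ of order $\ell$. Partition a spiked dumbbell into the cliques $A\cup\{p_1\}$ and $B\cup\{p_t\}$, the claws formed by $p_{s_i-1},p_{s_i},p_{s_i+1}$ and the $i$-th spike, and singletons. In each part, an induced linear forest has at most as many vertices as $P$ has.

For the graphs in (ii), use the claw $A\cup\{p_1,p_2\}$ if the edge in $A$ was deleted, and use singletons in place of $A\cup\{p_1\}$ if $|A|=1$. Do likewise for $B$. The values of $\eps$ ensure that the parts are disjoint.
\end{proof}

\begin{lemma}\label{lem:bal}
Let $H$ be a spiked dumbbell of order $n$ with $q$ spikes. Then $W(H)\le W(H_q)$, with equality only if $H\cong H_q$. If $|A|$ and $|B|$ differ by at least $2$, then $W(H)\le W(H_q)-2$. Moreover,
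\begin{equation}\label{eq:Hq}
W(H_q)=f(n,\ell)+\frac12\sum_{j=1}^q(n-\theta_j).
\end{equation}
\end{lemma}
\begin{proof}
Let $a=|A|$, $b=|B|$, $m=n-t$ and $c=a+b=m-q$. Summing distances gives
\begin{align*}
W(H)={}&\binom{t+1}3+m\binom{t+1}2+\binom c2+tab+\sum_{i<j}(s_j-s_i+2)\\
&+\sum_i\big(a(s_i+1)+b(t+2-s_i)-(s_i-1)(t-s_i)\big).
\end{align*}
Put $\gamma=t-2-3q\ge0$, $\Delta=a-b$, $o_i=2i-q-1$ and $s_i=3i+\gamma/2+\xi_i$. The constraints on the positions become $-\gamma/2\le\xi_1\le\dots\le\xi_q\le\gamma/2$. We have $s_i-\frac{t+1}2=\frac32o_i+\xi_i$, $\sum o_i=0$ and $\sum o_i^2=q(q^2-1)/3$. Therefore
\[
W(H)=K-\frac t4\Delta^2+\sum_i\big(\xi_i^2+4o_i\xi_i+\Delta\xi_i\big),
\]
where
\begin{align*}
K={}&\binom{t+1}3+m\binom{t+1}2+\binom c2+\frac{tc^2}4+\frac{qc(t+3)}2\\
&-\frac{q(t-1)^2}4+q(q-1)+\frac54q(q^2-1).
\end{align*}
For fixed $\Delta$, this is strictly convex in $\xi$. Its maximum is thus attained only at vertices of the simplex of admissible $\xi$. At a vertex, the first $q_1$ coordinates equal $-\gamma/2$ and the other $q_2=q-q_1$ equal $\gamma/2$. With $\zeta=q_1-q_2$, the value there is $K+q\gamma^2/4+\gamma q^2-\Psi/4$, where
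\[
\Psi=t\Delta^2+2\gamma\Delta\zeta+4\gamma\zeta^2=(3q+2)\Delta^2+\gamma(\Delta+\zeta)^2+3\gamma\zeta^2 .
\]
The parities of $\Delta$, $\Delta+\zeta$ and $\zeta$ are fixed, and for $H_q$ all three numbers lie in $\{-1,0,1\}$. So $H_q$ minimizes each term of $\Psi$. If $\gamma>0$, this determines $(\Delta,\zeta)$ up to sign, that is, up to reversing $H$. If $\gamma=0$, it determines $|\Delta|$, and the positions are forced and symmetric. If $|\Delta|\ge2$, the first term of $\Psi$ exceeds its minimum by at least $8$. This proves the first two assertions.

Expanding $K$ gives
\[
4W(H_q)=4f(n,\ell)+2q(n-2\ell+2)-(3\ell-10)q^2+2q^3-(\Psi-t\pi).
\]
For $H_q$, the quantity $\Psi-t\pi$ is $0$ if $q$ is even and $3\ell-10-6q-2\pi(3q+2)$ if $q$ is odd. Hence $W(H_0)=f(n,\ell)$ and, for both parities of $q$, $W(H_q)-W(H_{q-1})=(n-\theta_q)/2$.
\end{proof}

\begin{theorem}\label{thm:best}
The maximum Wiener index of a spiked dumbbell of order $n$ is $M_0(n,\ell)$. It is attained exactly by the graphs $H_q$ such that $\theta_j\le n$ for $j\le q$ and $\theta_j\ge n$ for $j>q$. The graphs in Theorem~\ref{thm:main}(ii) have Wiener index $M(n,\ell)$.
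\end{theorem}
\begin{proof}
For odd $j$ we have $\theta_{j+1}-\theta_j=2\pi(3j+2)\ge0$. If also $j+2\le q^*$, then $\theta_{j+2}-\theta_{j+1}\ge6(\ell-7-3j)>0$. So the $\theta_j$ are nondecreasing. They exist only if $\ell\ge7$, and then
\begin{equation}\label{eq:theta}
\theta_j\ge\theta_1\ge5\ell-21\ge2\ell .
\end{equation}
In particular, $H_j$ is defined whenever $\theta_j\le n$. The first two claims now follow from Lemma~\ref{lem:bal}. If $\eps(n,\ell)>0$, then $M_0(n,\ell)=f(n,\ell)=W(H_0)$ by \eqref{eq:theta}, and each deleted edge increases $W$ by $1$.
\end{proof}

\begin{corollary}\label{cor:inc}
We have $M(\ell-1,\ell)=\binom\ell3$ and, for $n>\ell$,
\[
M(n,\ell)-M(n-1,\ell)\ge\tfrac12\ell(n-2),\qquad M(n,\ell)-M(n-2,\ell)\ge\ell(n-2)-1 .
\]
\end{corollary}
\begin{proof}
The first claim follows from \eqref{eq:theta}. Take an optimal spiked dumbbell of order $n-1$, with $u\in A$ and $v\in B$. The sum $d(u,z)+d(v,z)$ equals $\ell-1$ for $\ell$ vertices $z$ and is at least $\ell$ for the others. Thus $w(u)+w(v)\ge\ell(n-2)$. Adding a vertex to $A$ or to $B$ increases $W$ by $w(u)+1$ or $w(v)+1$, so $M_0(n,\ell)-M_0(n-1,\ell)\ge\frac12\ell(n-2)+1$.

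Since the $\theta_j$ depend on $n$ only through its parity, \eqref{eq:finc} gives $M_0(n,\ell)-M_0(n-2,\ell)\ge\ell(n-2)+1$. Finally, $\eps$ drops by at most $1$ when $n$ increases by $1$.
\end{proof}

\section{Induced Chains and Branches}\label{sec:4}

Let $G$ be connected and not complete. Let $P=p_0p_1\dots p_D$ be a longest induced chain, so that $D=L_1(G)-1\ge2$ and all distances are at most $D$. We put $u=p_0$ and $v=p_D$, and we call $p_1,\dots,p_{D-1}$ the \emph{inner} vertices. For a vertex $z\notin V_P$ with a neighbor on $P$, let $i(z)$ and $j(z)$ be the least and the greatest index of such a neighbor. Let $R$ be the set of vertices at distance at least $2$ from $V_P$.

The vertex $u$ is removable, since a neighbor of $u$ in a component of $G-u$ that misses $P$ would extend $P$. The same holds for $v$. Hence $\sigma(z)=d(u,z)+d(v,z)$ is a potential, and
\begin{equation}\label{eq:sigma}
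\sigma(z)\le D+2d(z,V_P).
\end{equation}

A \emph{branch} of a set $S\subseteq V_G$ is an induced chain $z_1\dots z_r$ of $G-S$ in which $z_1$, and no other vertex, has a neighbor in $S$. A shortest chain from $z\notin S$ to $S$ gives a branch with $d(z,S)$ vertices that ends at $z$.

\begin{lemma}\label{lem:foot}
If $z_1\dots z_r$ is a branch of $V_P$, then $i(z_1)\le D-r$ and $j(z_1)\ge r$. Moreover, $z_1$ has an inner neighbor, unless $r=1$ and $z_1$ is adjacent to both $u$ and $v$.
\end{lemma}
\begin{proof}
The chain $p_0\dots p_{i(z_1)}z_1\dots z_r$ is induced, so $i(z_1)+r\le D$. The bound on $j(z_1)$ is symmetric. If $z_1$ has no inner neighbor, these bounds force $i(z_1)=0$ and $j(z_1)=D$. Then $r=1$, since otherwise $z_2z_1p_0\dots p_{D-1}$ would be a longer induced chain than $P$.
\end{proof}

\begin{lemma}\label{lem:trim}
Let $1\le c\le D/2$ and $d(z,V_P)\le c$. Then either $z$ is within distance $c$ of some $p_s$ with $c\le s\le D-c$, or both $d(u,z)$ and $d(v,z)$ are at most $2c-1$.
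\end{lemma}
\begin{proof}
This is clear if $z\in V_P$. Otherwise take a branch $z_1\dots z_r$ of $V_P$ ending at $z$, with $r\le c$. If $i(z_1)\ge r$ or $j(z_1)\le D-r$, then by Lemma~\ref{lem:foot} the vertex $z_1$ has a neighbor with index in $[r,D-r]$. That neighbor is within distance $c-r$ of $\{p_c,\dots,p_{D-c}\}$. In the remaining case, $d(u,z)$ and $d(v,z)$ are at most $2r-1$.
\end{proof}

\begin{lemma}\label{lem:Phi}
Let $z_1\dots z_r$ be a branch of $V_P$ with $z_r$ removable. Suppose that $z_1$ is adjacent to $p_{s_0}$, where $1\le c\le s_0\le D-c$. Then there is $\lambda\in[0,1]$ such that the potential
\[
\Phi(z)=d(z_r,z)+\lambda\,d(u,z)+(1-\lambda)\,d(v,z)
\]
satisfies
\begin{itemize}
\item $\Phi(p_s)\le D+r-c$ for $c\le s\le D-c$;
\item $\Phi(z_s)\le D$ for $1\le s\le r$;
\item $\Phi(u)+\Phi(v)\le2(D+r)$.
\end{itemize}
\end{lemma}
\begin{proof}
Choose $\lambda$ with $s_0-c=\lambda(D-2c)$. For $0\le s\le D$,
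\[
\Phi(p_s)\le r+|s-s_0|+\lambda s+(1-\lambda)(D-s).
\]
The right side is convex in $s$ and equals $D+r-c$ at $s=c$ and at $s=D-c$. Its values at $0$ and $D$ sum to $2(D+r)$. Finally, by Lemma~\ref{lem:foot}, $d(z_r,z_s)\le r-s$, and $z_s$ is within distance $D-r+s$ of both $u$ and $v$.
\end{proof}

Suppose now that $R\ne\emptyset$. Let $x_1\dots x_h$ be a longest branch of $V_P$, so $h\ge2$. Its end $x=x_h$ is removable, since otherwise the branch could be extended. Put
\[
\alpha=i(x_1),\qquad\beta=D-j(x_1),\qquad S=V_P\cup\{x_2,\dots,x_h\},\qquad k=\max_{z\in V_G}d(z,S).
\]
Then $1\le k\le h\le D$, $\alpha+\beta\le D$ and $\max\{\alpha,\beta\}\le D-h$. The set $S$ induces two chains and has $D+h$ vertices. If $y_1\dots y_k$ is a branch of $S$, then $S\cup\{y_2,\dots,y_k\}$ induces a linear forest with at most three components. Hence
\begin{equation}\label{eq:L3}
L_3(G)\ge D+h+k-1 .
\end{equation}

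\begin{lemma}\label{lem:leg}
Let $d(z,S)<d(z,V_P)$. If $z\notin S$ and $z_1\dots z_r$ is the branch given by a shortest chain from $z$ to $S$, then $x_1\dots x_sz_1\dots z_r$ is a branch of $V_P$ for some $s$. In all cases, some $s$ satisfies $d(z,x_s)\le\min\{d(z,S),h-s\}$. Consequently $d(u,z)\le\alpha+h$ and $d(v,z)\le\beta+h$.
\end{lemma}
\begin{proof}
If $z\in S$, then $z$ is some $x_s$. Otherwise $d(z,V_P)>r$. So none of $z_1,\dots,z_r$ has a neighbor on $P$, and none of $z_2,\dots,z_r$ is adjacent to $x_1$. The least $s$ such that $x_s$ is adjacent to $z_1$ therefore gives the required branch, and $s+r\le h$ by the choice of $h$. The last claim follows from $d(u,x_s)\le\alpha+s$ and $d(v,x_s)\le\beta+s$.
\end{proof}

\section{The Case $L_1(G)<\ell$}\label{sec:5}

We show that graphs without an induced chain of order $\ell$ do worse than the dumbbell without spikes.

\begin{theorem}\label{thm:short}
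Let $n\ge\ell\ge4$. If $G$ is connected, of order $n$, with $L_1(G)<\ell$ and $L_4(G)\le\ell$, then $W(G)<f(n,\ell)$.
\end{theorem}

The proof consists in showing that $G$ is $\ell$-reducible. The next five lemmas use the notation of Section~\ref{sec:4}.

\begin{lemma}\label{lem:R1}
If $|R|\le1$, then $G$ is $(D+2)$-reducible. If $R=\emptyset$, then (R1) holds with $\ell=D+2$.
\end{lemma}
\begin{proof}
Let $\ell=D+2$ and use the potential $\sigma$. By \eqref{eq:sigma}, the vertices of $P$ have total slack at least $2(D+1)=2\ell-2$, and their neighbors have nonnegative slack. This settles the case $R=\emptyset$.

If $|R|=1$, the vertex of $R$ has $\sigma\le\min\{D+4,2D\}$, so its slack is at least $-\min\{2,D-2\}$. A vertex outside $P$ adjacent to both $u$ and $v$ has slack $D\ge2$, so (R1) holds if there is such a vertex. Otherwise $G-u-v$ is connected by Lemma~\ref{lem:foot}, and
\[
w(u)+w(v)-d(u,v)=d(u,v)+\sum_{z\ne u,v}\sigma(z)\le D+\ell(n-2)-2(D-1)+(D-2).
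\]
The right side is $\ell(n-2)$, so (R2) holds.
\end{proof}

\begin{lemma}\label{lem:A}
If $R\neq\emptyset$, then (R1) holds with $\ell=D+h+k$.
\end{lemma}
\begin{proof}
Suppose first that $\min\{\alpha,\beta\}<k$, and use $\sigma$. If $d(z,V_P)\le k$, then $\sigma(z)\le D+2k\le\ell$. Otherwise Lemma~\ref{lem:leg} applies and gives $\sigma(z)\le\min\{\alpha,\beta\}+h+D<\ell$. The vertices of $P$ have total slack at least $(D+1)(h+k)$, which is at least $2\ell-2$ because $(D-1)(h+k-2)\ge0$.

Suppose now that $\alpha,\beta\ge k$. Apply Lemma~\ref{lem:Phi} to $x_1\dots x_h$ with $c=k$ and $s_0=\alpha$. If $d(z,V_P)\le k$, then Lemma~\ref{lem:trim} gives $\Phi(z)\le(D+h-k)+2k$ or $\Phi(z)\le D+2k-1$. Otherwise $z$ is within distance $k$ of some $x_s$, and $\Phi(z)\le D+2k$. So all slacks are nonnegative. Each inner vertex is within distance $k-1$ of $\{p_k,\dots,p_{D-k}\}$, and thus has slack at least $2$. Each $x_s$ has slack at least $h+k$. The total is at least $2(D-1)+h(h+k)\ge2\ell-2$.
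\end{proof}

In the next three lemmas we assume that
\begin{equation}\label{eq:tight}
|R|\ge2\qquad\text{and}\qquad L_4(G)\le\ell=D+h+k-1 .
\end{equation}
By Lemma~\ref{lem:foot}, $x_1$ has an inner neighbor. Let $\Phi$ be the potential of Lemma~\ref{lem:Phi} for $x_1\dots x_h$ with $c=1$. It is at most $D+h-1$ on inner vertices, at most $D$ on the $x_s$, and at most $D+1$ on common neighbors of $u$ and $v$. By Lemma~\ref{lem:foot},
\begin{equation}\label{eq:NS}
\Phi(z)\le D+h+1\qquad\text{whenever }d(z,S)\le1 .
\end{equation}

\begin{lemma}\label{lem:k3}
If \eqref{eq:tight} holds and $k\ge3$, then (R1) holds.
\end{lemma}
\begin{proof}
Choose $y$ with $d(y,S)=k$. Every other vertex reaches the connected set $S\cup\{x_1\}$ without passing through $y$, so $y$ is removable. Let $y_1\dots y_k$ be the branch given by a shortest chain from $y$ to $S$. If $d(y,V_P)=k$, choose it to be a branch of $V_P$. Otherwise Lemma~\ref{lem:leg} extends it to a branch of $V_P$ that starts at $x_1$. In both cases let $\Phi'$ be the potential of Lemma~\ref{lem:Phi} for this branch of $V_P$, with $c=1$.

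Then $\Phi'\le D+h-1$ on inner vertices, and $\Phi'(y_s)\le D$. Also $\Phi'(x_1)\le D+k+1$: in the first case $x_1$ has an inner neighbor, on which $\Phi'\le D+k-1$, and in the second case $x_1$ lies on the branch. Together with \eqref{eq:NS} for $y_1$, this gives
\[
\Phi'(x_s)\le D+k-1+2s,\qquad\Phi(y_s)\le D+h-1+2s .
\]
We use the potential $(\Phi+\Phi')/2$. Since $h\ge k\ge3$, the slack is at least $3$ on inner vertices, at least $h-s+1$ on $x_s$, and at least $k-s+1$ on $y_s$. In particular, it is at least $2$ on the set $T$ consisting of the inner vertices, $x_1,\dots,x_{h-1}$ and $y_1,\dots,y_{k-1}$.

Every vertex $z\notin T$ is adjacent to $T$, or to both $u$ and $v$. If $d(z,S)\le1$, this follows from Lemmas~\ref{lem:foot} and~\ref{lem:leg}. If $d(z,S)\ge2$ and $z$ had no neighbor in $T$, then $S\cup\{y_2,\dots,y_k,z\}$ would induce a linear forest of order $\ell+1$ with at most four components. So all slacks are nonnegative. Summing over the inner vertices, the $x_s$ and $y_2,\dots,y_k$, and using $D\ge3$, we obtain at least
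\[
3(D-1)+\binom{h+1}2+\binom k2\ge2D+2h+(2k-3)>2\ell-2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:k2}
If \eqref{eq:tight} holds and $k=2$, then (R1) holds.
\end{lemma}
\begin{proof}
Here $\ell=D+h+1=|S|+1$. Only one vertex is at distance $2$ from $S$, since two of them together with $S$ would give $L_4(G)>\ell$. For $\Phi$, by \eqref{eq:NS}, this vertex has slack at least $-2$ and all other slacks are nonnegative. The inner vertices contribute at least $2(D-1)$, the pair $u,v$ at least $2$, and the $x_s$ at least $h(h+1)\ge2h+2$. The total is at least $2D+2h=2\ell-2$.
\end{proof}

\begin{lemma}\label{lem:k1}
If \eqref{eq:tight} holds and $k=1$, then (R1) holds.
\end{lemma}
\begin{proof}
Here $\ell=D+h$. Since $P$ and any two vertices of $R$ induce a linear forest, $h\ge3$. If $h=3$, then $R$ is a clique. Indeed, $R$ contains the edge $x_2x_3$, and three vertices of $R$ that do not form a triangle would give $L_4(G)\ge D+4$.

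Consider the potential
\[
\Theta=\frac{\sigma+(h-2)\Phi}{h-1}.
\]
For $z\notin R$, inequalities \eqref{eq:sigma} and \eqref{eq:NS} give $\Theta(z)\le D+h=\ell$. For $z\in R$, Lemma~\ref{lem:leg} applies. If $h\ge4$, it gives $\sigma(z)\le D+2h$ and $\Phi(z)\le D+2$, so $\Theta(z)\le D+4\le\ell$. If $h=3$, then $d(x,z)\le1$, and it gives
\[
2\Theta(z)\le(\alpha+\beta+6)+(4+\max\{\alpha,\beta\}).
\]
This is at most $2\ell$ unless $\alpha+\beta=D$ and $\max\{\alpha,\beta\}=D-3$.

Leave this exception aside for the moment, so that all slacks are nonnegative. Each inner vertex has slack at least $2$. The slacks of $u$ and $v$ sum to at least $2h/(h-1)$. Since $\sigma(x_s)\le D+2s$, the slack of $x_s$ is at least $h-2s/(h-1)$. The total is at least $2(D-1)+h^2-h\ge2\ell-2$.

In the exceptional case we may assume by symmetry that $h=3$ and that $p_3$ is the only neighbor of $x_1$ on $P$. Then $\ell=D+3$, and $D\ge6$ because $\alpha\le D-3$. We use instead
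\[
\Theta'(z)=\eta\big(d(u,z)+d(x,z)\big)+(2-2\eta)\,d(v,z),\qquad\eta=\frac{D-1}{2(D-2)}\in\Big(\frac12,\frac58\Big].
\]
Note that $(2-2\eta)(D-2)=D-3$. Measuring distances along $P$ and the branch gives the following bounds. In the first row we use that $2\eta s+(2-2\eta)(D-s)$ increases with $s$.
\[
\begin{array}{l|l|l}
\text{vertices}&\text{upper bound on }\Theta'&\text{lower bound on the slack}\\\hline
p_3,\dots,p_{D-1}&D+1&2\\
p_2,\ x_1&D-3+6\eta&2\\
p_1,\ x_2,\ v&D-1+4\eta&3/2\\
u,\ x&D+1+2\eta&3/4
\end{array}
\]
These slacks sum to at least $2(D-1)+6=2\ell-2$. It remains to see that every other vertex $z$ has nonnegative slack.

This is clear if $z$ is adjacent to one of $p_2,\dots,p_{D-1}$. If $z$ is adjacent to $v$, then $\Theta'(z)\le2\eta D+2-2\eta=D+1+2\eta$. In the remaining cases we show that $d(u,z)+d(x,z)\le7$, which gives $\Theta'(z)\le D+1+3\eta<\ell$. If $z\in R$, then $d(u,z)\le6$ and $d(x,z)\le1$. Otherwise $j(z)=1$ by Lemma~\ref{lem:foot}, so $d(u,z)\le2$ and $d(x,z)\le6$. If both were equalities, the chains $up_1z$ and $x_3x_2x_1p_3\dots p_D$ would form an induced linear forest of order $\ell+1$.
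\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
We use induction on $n$. If $n=\ell$, then $G$ is not a chain and Property~\ref{pro:chain} applies. Let $n>\ell$.

We claim that $G$ is $\ell$-reducible. This is clear if $G$ is complete. Otherwise $\ell\ge D+2$, so Lemma~\ref{lem:R1} applies if $|R|\le1$. If $|R|\ge2$, then $\ell\ge D+h+k-1$ by \eqref{eq:L3}, and one of Lemmas~\ref{lem:A}--\ref{lem:k1} applies.

The conditions $L_1<\ell$ and $L_4\le\ell$ pass to induced subgraphs. Under (R1), we thus have $W(G-z)<f(n-1,\ell)$. Under (R2), we have $W(G-u-v)\le f(n-2,\ell)$, by induction or, if $n-2=\ell-1$, by Property~\ref{pro:chain}. In both cases Property~\ref{pro:del} and \eqref{eq:finc} give $W(G)<f(n,\ell)$.
\end{proof}

\section{The Case $L_1(G)=\ell$}\label{sec:6}

In this section $G$ is connected, of order $n$, and $L_1(G)=L_4(G)=\ell\ge4$. Let $P=p_0\dots p_{t+1}$ be an induced chain of order $\ell$. We keep the notation $u$, $v$, $\sigma$, $i(z)$, $j(z)$ of Section~\ref{sec:4}, with $D=t+1$. A vertex outside $P$ whose only neighbor on $P$ is $p_s$ is called a \emph{spike at position $s$}. Let $A_G$ consist of $u$ and the vertices outside $P$ whose neighbors on $P$ are exactly $p_0$ and $p_1$. Define $B_G$ symmetrically. Parts (a) and (b) of the next lemma are, in essence, from \cite{BH}.

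\begin{lemma}\label{lem:struct}
\leavevmode
\begin{itemize}
\item[(a)] Every vertex outside $P$ has a neighbor on $P$, and no spike has position $0$ or $t+1$.
\item[(b)] The positions of two spikes differ by at least $3$.
\item[(c)] $A_G$ is a clique. If $|A_G|\ge2$, then there is no spike at position $1$ or $2$. The symmetric statements hold for $B_G$.
\end{itemize}
\end{lemma}
\begin{proof}
Any violation yields an induced linear forest of order $\ell+1$ with at most four components, as follows. For (a), add the vertex to $P$. For (b), add both spikes, at positions $s\le s'\le s+2$, and delete $p_s$ if $s'\le s+1$, or $p_{s+1}$ if $s'=s+2$. For (c), delete $p_1$, and add either two nonadjacent vertices of $A_G$, or the spike and a vertex of $A_G\setminus\{u\}$.
\end{proof}

\begin{theorem}\label{thm:nongeo}
Suppose that $\diam(G)\le\ell-2$, and that the inequality of Theorem~\ref{thm:main} holds for all smaller orders. Then $W(G)<M(n,\ell)$.
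\end{theorem}
\begin{proof}
If $\ell=4$, then $G$ has diameter $2$ and at least $n-1$ edges. Hence $W(G)\le(n-1)^2<n(n-1)-\lceil n/2\rceil=f(n,4)$.

Let $t\ge3$. Since $G$ is not a chain, $n>\ell$. There are at most $\lceil t/3\rceil\le t-2$ spikes. We have $\sigma\le\ell-1$ on $P$, $\sigma\le\ell+1$ on spikes, and $\sigma\le\ell$ on all other vertices. Put $\delta=d(u,v)$, so $2\le\delta\le D-1$. The $\delta+1$ vertices of a shortest chain from $u$ to $v$ have $\sigma=\delta$, and at least one of them is outside $P$. Therefore
\[
w(u)+w(v)\le\ell(n-1)+(t-2)-(\delta+1)(D-\delta)-1 .
\]
\begin{itemize}
\item If $\delta=2$, the right side equals $\ell(n-2)-t+2$. So one of the removable vertices $u,v$ has $w<\frac12\ell(n-2)$.
\item If $\delta\ge3$, every vertex outside $P$ has an inner neighbor, so $G-u-v$ is connected. Since $\delta(D-\delta)\ge t$,
\[
w(u)+w(v)-\delta\le\ell(n-2)+(t-2)-\delta(D-\delta)\le\ell(n-2)-2 .
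\]
\end{itemize}
In both cases we conclude with Property~\ref{pro:del}, Corollary~\ref{cor:inc} and the hypothesis on smaller orders. If $n-2=\ell-1$, we use Property~\ref{pro:chain} in place of that hypothesis.
\end{proof}

\begin{theorem}\label{thm:geo}
If $\diam(G)=\ell-1$, then $W(G)\le M(n,\ell)$. Equality holds only for the graphs listed in Theorem~\ref{thm:main}.
\end{theorem}

For the proof, take $P$ to be a shortest chain between two vertices at distance $\ell-1$. Then $j(z)-i(z)\le2$ for all $z\notin V_P$. Call $z$ \emph{wide} if $j(z)=i(z)+2$. Replacing $p_{i(z)+1}$ by a wide vertex $z$ gives another induced chain of order $\ell$, to which Lemma~\ref{lem:struct}(a) applies. This has two consequences.
\begin{itemize}
\item[(W1)] A wide vertex $z$ is adjacent to any spike at position $i(z)+1$.
\item[(W2)] Let $z,z'$ be nonadjacent vertices whose neighbors on $P$ are exactly $p_i,p_{i+2}$ and $p_{i+1},p_{i+3}$, respectively. Then $i\ge1$ and $i+3\le t$. Indeed, otherwise one of them is adjacent to only an end of the chain obtained by inserting the other.
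\end{itemize}

Let $Q$ be the set of spikes with position in $[3,t-2]$, and let $U=V_G\setminus(V_P\cup Q)$. For $z\in U$, put $\kappa(z)=0$ if $j(z)=1$, and $\kappa(z)=t$ if $i(z)=t$. Let $C$ be the set of the remaining vertices of $U$. For $z\in C$, put
\[
\kappa(z)=\begin{cases}1&\text{if $i(z)=0$ or $z$ is a spike at position $2$,}\\ i(z)&\text{otherwise.}\end{cases}
\]
Thus $1\le\kappa(z)\le t-1$ on $C$, and $i(z)\le\kappa(z)\le j(z)-1$ whenever $z$ is not a spike. Let $\omega$ be the number of spikes at position $1$ or $t$, and let $\nu$ be the number of spikes in $C$.

We define a random spiked dumbbell $H$ on $V_G$. It has the chain $p_1\dots p_t$ and the spikes $Q$, with $u\in A$ and $v\in B$. Independently, each $z\in U$ is put into $B$ with probability $\kappa(z)/t$, and into $A$ otherwise.

\begin{lemma}\label{lem:round}
$\mathbb E\,W(H)-W(G)\ge(t-1)|C|-2\nu-\omega$.
\end{lemma}
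\begin{proof}
Write $\bar d$ for the expected distance in $H$. For two vertices of $V_P\cup Q$, clearly $d\le\bar d$. There are three other kinds of pairs.

\emph{Pairs in $U\times V_P$.} Let $z\in U$ and $\kappa=\kappa(z)$, and put $g_\kappa(s)=\max\{\kappa+1-s,\,s-\kappa\}$. This is convex in $\kappa$, and $\sum_{s=0}^{t+1}g_\kappa(s)=\binom{t+2}2+1-\kappa(t-\kappa)$. Since $\bar d(z,p_s)=(1-\frac\kappa t)g_0(s)+\frac\kappa tg_t(s)$, we get
\[
\bar d(z,p_s)\ge g_\kappa(s),\qquad\sum_{s=0}^{t+1}\big(\bar d(z,p_s)-g_\kappa(s)\big)=\kappa(t-\kappa).
\]
On the other hand, $d(z,p_s)\le g_\kappa(s)$, with the following exceptions, in each of which the excess is at most $1$.
\begin{itemize}
\item $z$ is wide and $s=i(z)+1$. This is compensated, because one of $p_{i(z)},p_{j(z)}$ has $g_\kappa=2$ and is adjacent to $z$.
\item $z$ is a spike at position $1$ and $s=0$, or at position $t$ and $s=t+1$.
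\item $z\in C$ is a spike at position $2$ and $s\in\{0,1\}$, or at position $t-1>2$ and $s\in\{t,t+1\}$.
\end{itemize}
As $\kappa(t-\kappa)\ge t-1$ on $C$, the sum of $\bar d-d$ over these pairs is at least $(t-1)|C|-2\nu-\omega$.

\emph{Pairs in $U\times Q$.} Let $y\in Q$ have position $s\in[3,t-2]$. Then $\bar d(z,y)=\bar d(z,p_s)+1\ge g_\kappa(s)+1\ge d(z,y)$. The only exception above that can occur for this $s$ is the first, and then $d(z,y)=1$ by (W1).

\emph{Pairs in $U$.} If $\kappa=\kappa(z)\le\kappa'=\kappa(z')$, then
\[
\bar d(z,z')=1+\kappa'-\kappa+\frac{2\kappa(t-\kappa')}t .
\]
If $\kappa=\kappa'\in\{0,t\}$, then $z$ and $z'$ are adjacent by Lemma~\ref{lem:struct}(b),(c). In all other cases $\bar d(z,z')\ge2$. So we may assume that $z$ and $z'$ are nonadjacent and have no common neighbor. Relabel them so that $i(z)<i(z')$. In view of (W1), two possibilities remain.
\begin{itemize}
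\item We have $j(z)<i(z')$. By Lemma~\ref{lem:struct}, $z'$ is not a spike at position $1$ or $2$, and $z$ is not a spike at position $t-1$ or $t$. Hence $\kappa(z)\le j(z)-1$ and $\kappa(z')\ge i(z')$, and
\[
d(z,z')\le2+i(z')-j(z)\le1+\kappa(z')-\kappa(z)\le\bar d(z,z').
\]
\item The vertices $z,z'$ are as in (W2). Then $1\le i\le t-3$, $\kappa(z)=i$ and $\kappa(z')=i+1$. Since $t\ge4$,
\[
\bar d(z,z')=2+\frac{2i(t-i-1)}t\ge2+\frac{2(t-2)}t\ge3\ge d(z,z').\qedhere
\]
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:geo}]
Every outcome $H$ satisfies $W(H)\le M_0(n,\ell)$, by Theorem~\ref{thm:best}.

\emph{Suppose that $C\ne\emptyset$.} We show that $W(G)<M(n,\ell)$. By Lemma~\ref{lem:struct}(b), $\nu+\omega\le2$. If $\nu+\omega=0$, the bound of Lemma~\ref{lem:round} is positive. If $\nu+\omega=2$, then $t\ge4+\nu$, and the bound is again positive. If $\nu+\omega=1$, then $t\ge2+\nu$, and the bound is positive unless $|C|=1$ and $t=2+\nu$. In that situation the bound is $0$, and Lemma~\ref{lem:struct} gives $|A_G|=|B_G|=1$ and $n=6$.
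\begin{itemize}
\item If $\nu=1$, then $\ell=5$ and $W(G)\le M_0(6,5)<M(6,5)$.
\item If $\nu=0$, then $\ell=4$. With probability $1/2$ the cliques of $H$ have sizes $3$ and $1$, so $W(G)\le\mathbb E\,W(H)<M_0(6,4)$ by Lemma~\ref{lem:bal}.
\end{itemize}

\emph{Suppose that $C=\emptyset$.} Now $H$ is deterministic. By Lemma~\ref{lem:struct}, its clique $A$ is either $A_G$, or consists of $u$ and a spike at position $1$. Likewise for $B$. Delete from $H$ the edge inside each of the $\omega$ cliques of the second kind. The resulting graph $H^-$ is a spanning subgraph of $G$. Therefore
\[
W(G)\le W(H^-)=W(H)+\omega,
\]
with equality only if $G=H^-$. If $\omega=0$, Theorem~\ref{thm:best} completes the proof.

Let $\omega\ge1$, say with a spike at position $1$. Then $|A|=2$. Put $b=|B|$ and $q=|Q|$, so that $n=\ell+b+q$.
\begin{itemize}
\item If $b\ge4$, then $\omega=1$, and Lemma~\ref{lem:bal} gives $W(G)\le M_0(n,\ell)-1$.
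\item If $b\le3$ and $q\ge1$, then the positions in $Q$ are at least $4$, so $\ell\ge3q+5$. By \eqref{eq:theta}, $n-\theta_j\le q+24-4\ell\le-7$ for all $j$. Lemma~\ref{lem:bal} then gives $W(G)\le f(n,\ell)-\frac72+\omega<M(n,\ell)$.
\item If $b\le3$ and $q=0$, then $H\cong H(n,\ell,0)$. If $b=1$, then $\omega=1$. If $b\ge2$, then Lemma~\ref{lem:struct}(b),(c) gives $\ell\ge5$, and $\omega=2$ requires $b=2$ and $\ell\ge6$. So $\omega\le\eps(n,\ell)$ and $W(G)\le M(n,\ell)$, with equality only for the graphs in (ii).\qedhere
\end{itemize}
\end{proof}

\section{Proofs of the Main Theorems}\label{sec:7}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:L} and Theorem~\ref{thm:best}, the listed graphs have $L_4=L=\ell$ and Wiener index $M(n,\ell)$. For the upper bound and its equality cases we use induction on $n$. If $L_1(G)<\ell$, then $W(G)<f(n,\ell)\le M(n,\ell)$ by Theorem~\ref{thm:short}. Otherwise $L_1(G)=L_4(G)=\ell$. Then Theorem~\ref{thm:nongeo} applies if $\diam(G)\le\ell-2$, and Theorem~\ref{thm:geo} applies if $\diam(G)=\ell-1$.
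\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mu}]
Let $\ell=L_4(G)$. If $\ell\le2$, then $G$ is complete and the first claim is clear. If $\ell=3$ and $n=3$, then $\mu(G)=4/3$. If $\ell=3$ and $n\ge4$, then Property~\ref{pro:small} gives $\mu(G)\le3/2$, with equality only for $K_{1,3}$. If $\ell\ge4$, then Theorem~\ref{thm:main} and \eqref{eq:theta} give
\[
\ell n(n-1)-4W(G)\ge2\binom\ell3+(\ell-2-2q^*)(n-\ell)-4\eps(n,\ell).
\]
This is positive, because $2\binom\ell3\ge8\ge4\eps(n,\ell)$, $\ell-2-2q^*>0$ and $\eps(\ell,\ell)=0$.

For the second inequality, let $n\ge2$ and $\ell=L_3(G)+1\ge3$. Then (R1) holds. This is clear if $G$ is complete, and otherwise it follows from Lemma~\ref{lem:R1} if $R=\emptyset$, or from Lemma~\ref{lem:A} and \eqref{eq:L3} if $R\ne\emptyset$. By Property~\ref{pro:del} and induction on $n$,
\[
4W(G)\le\ell(n-1)(n-2)+2\ell(n-2)+4<\ell n(n-1).
\]

Finally, take a chain $p_1\dots p_t$ with $t\ge4$, and attach $a$ pendant vertices at each end. The closed neighborhoods of $p_1$ and $p_t$ induce two disjoint stars. An induced linear forest with four vertices in one of these stars omits its center, and so has at least four components. Hence $L_3=t+2$. As $a\to\infty$, the average distance tends to $(t+3)/2=(L_3+1)/2$.
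\end{proof}

\section{Conclusion}

Theorem~\ref{thm:main} and Property~\ref{pro:small} determine the largest average distance, and all extremal graphs, for every order and every value of $L(G)$ or $L_4(G)$. For $\ell\ge7$, the dumbbell without spikes is never optimal once $n>5\ell-16$, and for $n$ large the extremal graph carries all $\lfloor(\ell-4)/3\rfloor$ possible spikes. Theorem~\ref{thm:mu} shows that four is the least number of chains for which the inequality of Bouchard and Hertz holds. For three chains we obtain the best bound that does not involve $n$ when $L_3(G)\ge6$, but we have not determined the exact maximum for each order.

\begin{thebibliography}{9}
\bibitem{BH} M.~Bouchard and A.~Hertz, Average distance and maximum induced linear forest, arXiv:2611.12781 (2026).
\bibitem{Chung} F.~R.~K.~Chung, The average distance and the independence number, \emph{J. Graph Theory} 12 (1988), 229--235.
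\bibitem{Dankelmann} P.~Dankelmann, Average distance and independence number, \emph{Discrete Appl. Math.} 51 (1994), 75--83.
\bibitem{DW} E.~DeLaVi\~na and B.~Waller, unpublished research report, as cited in \cite{BH}.
\bibitem{EJS} R.~C.~Entringer, D.~E.~Jackson and D.~A.~Snyder, Distance in graphs, \emph{Czechoslovak Math. J.} 26 (1976), 283--296.
\bibitem{Gross} O.~Gross, The rendezvous value of a metric space, in \emph{Advances in Game Theory}, Ann. of Math. Studies 52, Princeton University Press, 1964, 49--53.
\bibitem{Hansen} P.~Hansen, A.~Hertz, R.~Kilani, O.~Marcotte and D.~Schindl, Average distance and maximum induced forest, \emph{J. Graph Theory} 60 (2009), 31--54.
\end{thebibliography}

\end{document}
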